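# A Multiple Pomeron Expansion on a Nucleus That Converges Uniformly in Energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Balitsky–Kovchegov equation for a large nucleus, at fixed coupling and with the full leading order kernel. We prove that the $n$-pomeron term of its usual series solution grows like $\exp(\bar\alpha Yn^2)$, so that this series diverges at every transverse momentum. We then reorganize the fan diagrams around a screened pomeron, whose propagator we find exactly. The new series has non-negative terms and converges to the exact solution both outside and inside the saturation region. With momenta measured in units of the saturation scale, the convergence is uniform in rapidity: an accuracy $\epsilon$ is reached at order $O(\ln^5(1/\epsilon))$, however high the energy. Similar estimates follow for the $F_2$ structure function and for the coordinate space amplitude.

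## I. INTRODUCTION

The exchange of one Balitsky–Fadin–Kuraev–Lipatov (BFKL) pomeron [1] gives an amplitude that rises as a power of energy. For a color dipole scattering on a large nucleus, unitarity is restored by the pomeron fan diagrams, which are summed by the Balitsky–Kovchegov (BK) equation [2]. Let $N(r,Y)$ be the amplitude for a dipole of size $r$ at rapidity $Y$, with the impact parameter dependence neglected. With $\bar\alpha=\alpha N_c/\pi$ put

$$
\phi(L,t)=\int_0^\infty\frac{dr}{r}\,J_0(kr)\,N(r,Y),\qquad L=\ln\frac{k^2}{\Lambda^2},\qquad t=\bar\alpha Y. \tag{1}
$$

Kovchegov [3] brought the BK equation to the form

$$
\partial_t\phi=\chi(-\partial_L)\,\phi-\phi^2,\qquad \chi(s)=2\psi(1)-\psi(s)-\psi(1-s), \tag{2}
$$

and expanded its solution in the number of pomerons attached to the nucleus. If $P_t=e^{t\chi(-\partial_L)}$ and $\phi_{\rm in}$ is the initial condition, the expansion is $\sum_n(-1)^{n-1}T_n$, where

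$$
T_1=P_t\phi_{\rm in},\qquad T_n(t)=\int_0^tdy\;P_{t-y}\sum_{j=1}^{n-1}T_j(y)\,T_{n-j}(y). \tag{3}
$$

From a saddle point evaluation of the terms he concluded that the series converges for $k$ above the saturation scale $Q_s$. Below $Q_s$ he obtained the leading asymptotics. The series, with this domain of convergence, is still used, for instance in the twist decomposition of structure functions [4].

Several limits of Eq. (2) have since been understood. Levin and Tuchin found the behavior deep inside the saturation region [5]. Mueller and Triantafyllopoulos [6] obtained the saturation scale by replacing the nonlinear term with an absorbing barrier. Munier and Peschanski [7] related it to Bramson's theory of traveling waves [8]. Define $\gamma=0.6275\ldots$ and $v$ by $v=\chi'(\gamma)=\chi(\gamma)/\gamma$. Up to a constant factor their result is

$$
Q_s^2=\Lambda^2e^{m(t)},\qquad m(t)=vt-b(t),\qquad b(t)=\frac{3}{2\gamma}\ln(1+t). \tag{4}
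$$

We take Eq. (4) as the definition of $Q_s$ and write $\eta=L-m(t)=\ln(k^2/Q_s^2)$.

Away from these limits there are analytic ansätze [9], and homotopy expansions that start from a simplified kernel and estimate the first corrections numerically [10]. The closest convergence theorem is due to Larkoski, Moult and Neill [11]. They proved that successive approximations for the Banfi–Marchesini–Smye equation, the analogue of the BK equation in jet physics, converge at every finite value of the evolution variable. The order required there grows with that variable. To our knowledge, no expansion of the BK solution has been shown to keep its accuracy at fixed order as $Y\to\infty$.

Here we construct such an expansion. For every $K\ge10$ it gives an explicit approximation $\phi^{(n)}$, of order $n\le CK^5$, with

$$
0\le\phi-\phi^{(n)}\le CKe^{-\gamma K/2}\qquad\text{for all }Y>0\text{ and all }k^2\ge e^{-K/2}Q_s^2(Y). \tag{5}
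$$

The constant $C$ depends only on the initial condition.

Several of the tools are known. Adding and subtracting a screening term is familiar from thermal field theory [12]. Monotone iteration and the linearization of a quadratic term by an inequality are classical [13]. The difference equation for our propagator is of the type met for exponential functionals of Lévy processes [14]. The barrier estimates follow methods developed for random walks [15,16]. What is new is the solvable screened expansion of Eq. (2) and its rapidity independent error bound.

In Sect. II we state the large order behavior of the series (3), construct the new series and prove its convergence. The main result is Eq. (17). Sect. III treats the $F_2$ structure function and Sect. IV the coordinate space amplitude. We conclude in Sect. V. Three estimates are proved in the Appendices.

## II. CONVERGENT SOLUTION OF THE EVOLUTION EQUATION

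We assume that $\phi_{\rm in}$ is continuous and not identically zero, and that for some $\gamma_0\in(\gamma,1)$

$$
0\le\phi_{\rm in}(L)\le C_0(1+|L|)\quad(L\le0),\qquad 0\le\phi_{\rm in}(L)\le C_0e^{-\gamma_0L}\quad(L\ge0). \tag{6}
$$

This covers the Glauber amplitudes $1-e^{-\Omega}$ with $\Omega\propto r^2$ or $\Omega\propto r^2\ln(e+1/r^2\Lambda^2)$. In both cases $\Omega$ is a Bernstein function of $r^2$, so $e^{-\Omega}$ is a positive superposition of Gaussians $e^{-qr^2}$. Each Gaussian contributes $\frac12\Gamma(0,k^2/4q)>0$ to Eq. (1). In this section $C$ denotes constants that depend only on $C_0$ and $\gamma_0$.

We first write the pomeron propagator as an average over paths. One has

$$
\kappa(\lambda)\equiv\chi(\gamma+\lambda)-v(\gamma+\lambda)=\int(e^{-\lambda z}-1+\lambda z)\,\nu(dz),\qquad \nu(dz)=\frac{e^{-\gamma z}\,dz}{|1-e^{-z}|},
$$

because both sides have a double zero at $\lambda=0$ and the same second derivative. Hence there is a mean zero Lévy process $X$ with $\mathbb E\,e^{-\lambda X_s}=e^{s\kappa(\lambda)}$. For a locally bounded potential $U(L,y)\ge0$, with $s=t-y$ and $L_\tau=L-v\tau+X_\tau$, define

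$$
P^U_{t,y}f(L)=\mathbb E\Big[e^{\gamma X_s}\,e^{-\int_0^sU(L_\tau,t-\tau)d\tau}f(L_s)\Big]. \tag{7}
$$

Acting on exponentials shows that $P^0_{t,y}=P_{t-y}$. All these operators preserve positivity.

An equation $\partial_tf=\chi f+F$ will always mean $f(t)=P_tf(0)+\int_0^tP_{t-y}F(y)dy$. Here $f$ and $F$ are bounded, on bounded rapidity intervals, by finite sums of exponentials $e^{-sL}$ with $0<s<1$. Differentiating the absorption factor along each path gives $P-P^U=\int P^UUP=\int PUP^U$. Therefore the equation can be rewritten as

$$
f(t)=P^U_{t,0}f(0)+\int_0^tdy\,P^U_{t,y}\,(F+Uf)(y), \tag{8}
$$

and conversely.

We consider non-negative solutions of Eq. (2). This is no restriction. The transform (1) of an amplitude $0\le N\le1$ is bounded below, and Eq. (8) for $f=e^{-Cy}\phi$ with $U=\phi+C$ then gives $\phi\ge0$. It follows that $\phi\le T_1$.

In Appendix A we prove that at every fixed $L$ and $t>0$

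$$
\ln T_n=t\,n^2+O(n\ln n),\qquad n\to\infty. \tag{9}
$$

The series (3) thus diverges at all momenta, however dilute the target, and too fast for Borel summation. The saddle point expressions of [3] were derived for $n$ below a bound depending on $k$ and $Y$, so they do not control this limit. The mechanism is the production of one very large dipole. It is known from studies of dipole multiplicities and onium–onium scattering, where a divergence of the multiple pomeron series was also noticed [17].

To obtain a convergent series, fix the final rapidity $t$ and introduce the potential

$$
V(x)=\frac a\beta\,e^{-\beta x},\qquad x=L-uy,\qquad u=\frac{m(t)}t, \tag{10}
$$

with parameters $0<\beta\le1/10$ and $a\ge1$. The function $m$ is increasing, because $\chi(\gamma)>3/2$, so $u>0$. In the variable $x$ the potential is static, and $P^V$ becomes

$$
G_y=\exp\{y[\chi(-\partial_x)+u\,\partial_x-V(x)]\}.
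$$

We call $G$ the screened pomeron. Adding and subtracting $V\phi$ in Eq. (2) suggests the sequence $\phi^{(0)}=0$,

$$
\phi^{(n+1)}(y)=G_y\phi_{\rm in}+\int_0^ydy'\,G_{y-y'}\big[(V-\phi^{(n)})\,\phi^{(n)}\big](y'),\qquad 0\le y\le t. \tag{11}
$$

Thus $\phi^{(n)}$ is a finite sum of fan diagrams, made of screened pomerons, the triple pomeron vertex and the counterterm $V$. Each diagram has at most $n$ propagators on any line from the dipole to the nucleus. Our series is $\sum_{n\ge1}(\phi^{(n)}-\phi^{(n-1)})$.

The propagator can be found without approximating the kernel. Let ${\rm Re}\,\omega>\chi(1/4)$. Then $D(\sigma)=\omega+u\sigma-\chi(\sigma)$ has a positive real part for $1/4\le{\rm Re}\,\sigma\le3/4$. Define $W$, up to an irrelevant factor, by

$$
\frac{d\ln W(\sigma)}{d\sigma}=-\frac{\pi}{2\beta^2}\int_{-\infty}^\infty d\tau\,\frac{\ln D(\sigma+\beta/2+i\tau)}{\cosh^2(\pi\tau/\beta)}. \tag{12}
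$$

We claim that for ${\rm Re}\,s=1/2$

$$
\int_0^\infty dy\,e^{-\omega y}\,G_y\,e^{-sx}=e^{-sx}\int_{-\frac12-i\infty}^{-\frac12+i\infty}\frac{dz}{2\pi i}\,\Gamma(-z)\Gamma(1+z)\,V(x)^z\,\frac{W(s+\beta z)}{W(s-\beta)}. \tag{13}
$$

This is the Fourier–Laplace transform of the kernel of $G$, and it makes every diagram in Eq. (11) explicit.

To prove it, integrate Eq. (12) from $\sigma-\beta$ to $\sigma$. If $H'=\ln D$, the result is

$$
-\frac{\pi}{2i\beta^2}\oint d\zeta\,\frac{H(\sigma+\zeta)}{\sin^2(\pi\zeta/\beta)}=-\ln D(\sigma),
$$

where the contour runs counterclockwise around the strip $|{\rm Re}\,\zeta|<\beta/2$. Hence

$$
D(\sigma)W(\sigma)=W(\sigma-\beta). \tag{14}
$$

Since $|\arg D|<\pi/2$, Eq. (12) also gives $|W(\sigma+i\tau)|\le|W(\sigma)|e^{\pi|\tau|/2\beta}$. The integral in Eq. (13) therefore converges exponentially.

Call the right hand side of Eq. (13) $\mathcal R(x)$. Using Eq. (14), and shifting $z$ by one unit in the term $V\mathcal R$, we get

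$$
(\omega-\chi-u\partial_x+V)\mathcal R=e^{-sx}\Big[\int_{{\rm Re}\,z=\frac12}-\int_{{\rm Re}\,z=-\frac12}\Big]\frac{dz}{2\pi i}\,\frac{\pi V^z}{\sin\pi z}\,\frac{W(s-\beta+\beta z)}{W(s-\beta)}=e^{-sx}.
$$

Eq. (8) for $f=e^{\omega y}\mathcal R$ now reads

$$
\mathcal R=e^{-\omega y}G_y\mathcal R+\int_0^ydy'\,e^{-\omega y'}G_{y'}e^{-sx}.
$$

The first term vanishes as $y\to\infty$, because $\mathcal R=O(e^{-(1-\beta)x/2})$ and $G$ is bounded by the unscreened propagator. This proves Eq. (13).

We can now state the main result. Let

$$
g(z)=1+\ln(1+e^z),\qquad h(z)=g(z)\,e^{-\gamma z}. \tag{15}
$$

The function $h$ is decreasing, and

$$
h(z+\zeta)\le(1+|\zeta|)\,e^{-\gamma\zeta}\,h(z). \tag{16}
$$

**Theorem.** *There are constants $a_0$ and $C$, depending only on $C_0$ and $\gamma_0$, with the following property. For $a\ge a_0$ and $0<\beta\le1/10$, the sequence (11) increases to the unique non-negative solution $\phi$ of Eq. (2). For all $t>0$, all $L$ and all $K\ge1$,*

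$$
0\le\phi(L,t)-\phi^{(n)}(L,t)\le C\,h(\eta+K)\qquad\text{whenever}\qquad n\ge C\,aK\beta^{-4}e^{7\beta K}. \tag{17}
$$

At fixed $a$ and $\beta$, and for $k/Q_s$ bounded below, the error is therefore $O(n^{-1/(12\beta)})$ uniformly in $Y$. Taking $a=a_0$ and $\beta=1/K$ gives Eq. (5). One need not know $a_0$, since the choice $\beta=1/K$, $a=K$, $n=K^7$ meets all the conditions for large $K$.

The proof has three steps.

*Step 1: a comparison estimate.* We use the auxiliary potential

$$
U_*(z)=U_0\min(1,e^{-z/3}),\qquad U_0=\frac12\int z^2e^{|z|/3}\,\nu(dz).
$$

The constant $U_0$ is finite because $1/3<1-\gamma<\gamma$. The position of a path relative to the line $L=m(y)-K$ is

$$
Z_\tau=Z_0+X_\tau-b(t)+b(t-\tau),\qquad Z_0=\eta+K.
$$

Appendix B shows that for all $0\le s\le t$ and all real $Z_0$ and $j$

$$
\mathbb E\Big[e^{-\int_0^sU_*(Z_\tau)d\tau};\ j\le Z_s\le j+1\Big]\le\frac{C\,g(Z_0)\,g(j)}{(1+s)^{3/2}}. \tag{18}
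$$

For a function $J\ge0$ at rapidity $y$, with $\eta=L-m(y)$, define

$$
\|J\|_K=\sum_{j\in\mathbb Z}g(j)\,e^{\gamma j}\sup_{j\le\eta+K\le j+1}J.
$$

Suppose that $f\ge0$ and $\partial_yf=\chi f+F$ with $F\le J-f^2$. Then for every $t$ and every $K\ge0$

$$
f(L,t)\le C\,h(\eta+K)\Big[1+\|f(0)\|_K+\int_0^t\frac{\|J(y)\|_K\,dy}{(1+\min(y,t-y))^{3/2}}\Big]. \tag{19}
$$

To see this, apply Eq. (8) with $U=U_*(\eta+K)$ and use $F+Uf\le J+U^2/4$. The weight in Eq. (7) equals

$$
e^{\gamma X_s}=e^{\gamma(Z_s-Z_0)}\Big(\frac{1+t}{1+y}\Big)^{3/2}.
$$

Summing Eq. (18) over integer $j$ therefore gives

$$
P^U_{t,y}J\le C\,h(\eta+K)\Big[\frac{1+t}{(1+y)(1+t-y)}\Big]^{3/2}\|J\|_K.
$$

The square bracket is at most $2/(1+\min(y,t-y))$, whose $3/2$ power has a bounded integral. Finally, $\|U^2\|_K$ is a finite constant because $\gamma<2/3$. This proves Eq. (19).

*Step 2: the sequence is monotone.* Eq. (19) with $f=\phi$, $J=0$ and $K=0$, together with Eq. (6), gives

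$$
\phi\le C\,h(\eta). \tag{20}
$$

To improve this at negative $\eta$, use Eq. (8) with the constant potential $U=2\chi(\beta)$. The source $U\phi-\phi^2$ is at most $U^2/4$ for $\eta\le0$, and at most $CUh(\eta)$ for $\eta\ge0$. It is thus at most $CU^2e^{-\beta\eta}$ everywhere. Since $m$ increases, $P^U_{t,y}e^{-\beta\eta}\le e^{-\chi(\beta)(t-y)}e^{-\beta\eta}$. Using $\chi(\beta)\le C/\beta$ and $\phi_{\rm in}\le(C/\beta)e^{-\beta L}$, we find

$$
\phi\le\frac{a_0}{2\beta}\,e^{-\beta\eta}. \tag{21}
$$

This fixes $a_0\ge1$.

At an intermediate rapidity $y$ we have $x=\eta-\Delta(y)$, where $\Delta(y)=b(y)-yb(t)/t$. The concavity of $b$ gives

$$
0\le\Delta(y)\le b(d(y)),\qquad d(y)=\min(y,t-y). \tag{22}
$$

Hence $V\ge2\phi$ for $0\le y\le t$ when $a\ge a_0$. By Eq. (8), $\phi$ is a fixed point of the map (11). The function $z\mapsto(V-z)z$ increases for $0\le z\le V/2$, so induction gives

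$$
0\le\phi^{(n)}\le\phi^{(n+1)}\le\phi.
$$

The same argument shows that a solution exists. For this purpose take $a$ so large, depending on $t$, that $V\ge2T_1$. The sequence then increases and stays below $T_1$, and its limit solves Eq. (2). Uniqueness will follow from Eq. (17), which holds for every non-negative solution.

*Step 3: the rate.* The errors $\delta_j=\phi-\phi^{(j)}$ decrease with $j$ and obey

$$
\partial_y\delta_{j+1}=\chi\,\delta_{j+1}+V(\delta_j-\delta_{j+1})-(\phi+\phi^{(j)})\,\delta_j,\qquad \delta_{j+1}(0)=0.
$$

Average over $p$ consecutive orders, setting $f=(\delta_{n+1}+\dots+\delta_{n+p})/p$. The terms containing $V$ telescope. Also $(\phi+\phi^{(j)})\delta_j\ge\delta_{j+1}^2$, and the mean of the squares is at least $f^2$. Therefore

$$
\partial_yf=\chi f+F,\qquad F\le\frac{V\delta_n}{p}-f^2,\qquad f(0)=0,\qquad \delta_{n+p}\le f. \tag{23}
$$

The averaged error thus obeys a BK inequality with a small source, and Eq. (19) applies.

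Put $\rho(y)=(1+d(y))^{1/4}$, and suppose that for some $M\ge1$

$$
\delta_n(L,y)\le M\rho(y)\,h(\eta+K)\qquad\text{for all }L\text{ and }0\le y\le t. \tag{24}
$$

By Eq. (20) we always have $\delta_n\le\phi\le B\,h(\eta+K)$ with $B=Ce^{\gamma K}$. In particular Eq. (24) holds for $n=0$ with $M=B$.

Write $z=\eta+K$ and $\theta=6\beta/\gamma<1$. Eq. (22) gives

$$
V\le\frac a\beta\,e^{\beta K}e^{-\beta z}\rho^\theta.
$$

For $z\ge0$ we interpolate between the two bounds on $\delta_n$:

$$
\rho^\theta\min(M\rho,B)\le\rho\,M^{1-\theta}B^\theta\le C\rho\,Me^{6\beta K}.
$$

The remaining sum in the norm is $\sum_{j\ge0}g(j)^2e^{-\beta j}\le C\beta^{-3}$. For $z<0$ we use Eq. (21), which contributes at most $Ca\beta^{-2}e^{2\beta K}\rho$. Altogether

$$
\|V\delta_n(y)\|_K\le C\,a\beta^{-4}e^{7\beta K}M\rho(y).
$$

Now apply Eq. (19) at any rapidity $t'\le t$. With $d'=\min(y,t'-y)$ one has $d(y)\le d(t')+d'$, so $\rho(y)\le\rho(t')(1+d')^{1/4}$. The integral of $(1+d')^{-5/4}$ is bounded independently of $t'$. Consequently Eq. (24) holds for $\delta_{n+p}$, with $M$ replaced by

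$$
C_1+\frac{C_1a\beta^{-4}e^{7\beta K}}{p}\,M,
$$

where $C_1\ge1$ is a constant.

Choose $p=\lceil2C_1a\beta^{-4}e^{7\beta K}\rceil$. Each block of $p$ orders then replaces $M$ by $C_1+M/2$. After $\lceil\log_2B\rceil\le CK$ blocks we have $M\le2C_1+1$. Since $\rho(t)=1$, Eq. (24) at $y=t$ is Eq. (17). At every $y\le t$ the bound tends to zero as $K\to\infty$, which completes the proof.

The estimate (17) would say little if the amplitude itself tended to zero near $k=Q_s$. It does not. Appendix C proves that there are $\eta_1,c>0$, depending on $\phi_{\rm in}$, with

$$
\int_{-\eta_1}^{\eta_1}\phi\,d\eta\ge c\qquad\text{for all sufficiently large }t. \tag{25}
$$

Eqs. (20) and (25) confirm that Eq. (4) is the saturation scale up to a constant factor, as found in [6,7].

## III. THE $F_2$ STRUCTURE FUNCTION AT ALL ENERGIES

For a cylindrical nucleus of radius $R$ and one massless flavor of unit charge, the structure function is [3]

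$$
F_2=\frac{Q^2R^2}{4\pi\alpha_{EM}}\int d^2k\int_0^1dz\,(\tilde\Phi_T+\tilde\Phi_L)\,\phi. \tag{26}
$$

With $\bar Q^2=Q^2z(1-z)$ and $q=k^2/4\bar Q^2$, the photon wave functions are

$$
\tilde\Phi_T=\frac{2\alpha_{EM}N_c}{3\pi^2\bar Q^2}\,[z^2+(1-z)^2]\;{}_2F_1(2,3;\tfrac52;-q),
$$

$$
\tilde\Phi_L=\frac{4\alpha_{EM}N_c}{15\pi^2\bar Q^2}\,z(1-z)\,\big[5\,{}_2F_1(2,2;\tfrac52;-q)-8q\,{}_2F_1(3,3;\tfrac72;-q)\big].
$$

At large $q$ these fall at least as fast as $q^{-2}\ln q$. Hence $|\tilde\Phi_{T,L}|\le C\alpha_{EM}N_c/(k^2+\bar Q^2)$.

Let $F_2^{(n)}$ be Eq. (26) with $\phi^{(n)}$ in place of $\phi$, where $n$ satisfies the condition in Eq. (17). Put $k^2=\bar Q^2e^\lambda$ and $\eta_Q=\ln(Q^2/Q_s^2)$, so that $\eta=\eta_Q+\lambda+\ln z(1-z)$. By Eqs. (16) and (17), the error is at most $CN_cR^2Q^2h(\eta_Q+K)$ times

$$
\int_0^1\frac{dz}{[z(1-z)]^\gamma}\int_{-\infty}^\infty d\lambda\,\frac{e^{(1-\gamma)\lambda}}{1+e^\lambda}\,\big(1+|\lambda|+|\ln z(1-z)|\big).
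$$

This integral converges because $0<\gamma<1$. For every $Q$ and $Y$ we obtain

$$
|F_2-F_2^{(n)}|\le C\,N_cR^2Q^2\,h(\eta_Q+K). \tag{27}
$$

The same bound holds separately for the transverse and longitudinal parts $F_T$ and $F_L$.

Euler's integral shows that $\tilde\Phi_T>0$, so the approximations to $F_T$ are increasing lower bounds. Moreover, Eq. (25) gives $F_T\ge cN_cR^2Q^2$ at large $Y$ when $\eta_Q$ stays in a bounded interval. In any such interval, on either side of the saturation line, the error in Eq. (27) is at most a constant times $Ke^{-\gamma K}F_T$. A fixed order of the expansion therefore keeps a fixed relative accuracy as the energy tends to infinity.

## IV. APPLICATION TO THE COORDINATE SPACE AMPLITUDE

Inverting Eq. (1) requires $\phi$ on both sides of $Q_s$, which is why a precise $N(r,Y)$ was left open in [3]. We can now carry out the inversion with a controlled error.

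Take $N(r,0)=1-e^{-\Omega(r)}$ with $0\le\partial\Omega/\partial\ln r^2\le\Omega$, as in both examples of Sect. II. In the dipole model [2,17] the solution is

$$
1-N(r,Y)=\langle e^{-\Sigma}\rangle,\qquad \Sigma=\sum_i\Omega(rr_i).
$$

Here $r_i$ are the sizes in the cascade of a dipole of unit size. Since $\Sigma e^{-\Sigma}\le1$, we have $0\le\partial N/\partial\ln r^2\le1$ at all rapidities.

Let $\vartheta$ be a smooth probability density supported in $[-1,1]$, and put $\vartheta_\epsilon(\lambda)=\vartheta(\lambda/\epsilon)/\epsilon$ with $\epsilon\le1$. Averaging $N(re^{\lambda/2},Y)$ with $\vartheta_\epsilon$ changes it by at most $\epsilon$. By Plancherel's theorem the average equals $\int dL\,\mathcal K_\epsilon(kr)\,\phi(L,t)$, where

$$
\mathcal K_\epsilon(q)=\frac12\int d\lambda\,\vartheta_\epsilon(\lambda)\,q^2e^\lambda J_0(qe^{\lambda/2})=-2\int d\lambda\,\vartheta_\epsilon''(\lambda)\,J_0(qe^{\lambda/2}).
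$$

The second form follows from Bessel's equation. Together the two forms give $|\mathcal K_\epsilon(q)|\le C\min(q^2,\epsilon^{-2})$.

Define $N^{(n)}=\int dL\,\mathcal K_\epsilon(kr)\,\phi^{(n)}$. Eqs. (16) and (17) yield

$$
|N-N^{(n)}|\le\epsilon+C\epsilon^{-2}\,h\big(K-\ln r^2Q_s^2\big).
$$

With $\beta=1/K$ and $\epsilon=e^{-\gamma K/6}$, an order $n=O(K^5)$ gives

$$
|N(r,Y)-N^{(n)}(r,Y)|\le CKe^{-\gamma K/6}\qquad\text{for all }Y>0\text{ and }rQ_s(Y)\le e^{K/4}. \tag{28}
$$

For still larger dipoles $N$ lies between its value at $rQ_s=e^{K/4}$ and $1$.

## V. CONCLUSIONS

We have shown that the expansion of the BK amplitude in bare pomerons has zero radius of convergence, with the large order behavior (9). The expansion (11) in the screened pomeron (13) converges to the exact solution at all momenta and rapidities. Its error bound (17) depends on $Y$ only through $k/Q_s(Y)$. The order needed grows only as a power of $\ln(1/\epsilon)$ and, inside the saturation region, of $\ln(Q_s/k)$. Eqs. (27) and (28) give the corresponding bounds for $F_2$ and $N(r,Y)$.

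The uniformity has a simple origin. The straight screening line (10) meets the saturation line at both ends of the rapidity interval. In between it absorbs too much, but the paths that build up the amplitude rarely approach it there. This is expressed by the integrable factor in Eq. (19).

The results concern the leading order equation at fixed coupling, without impact parameter dependence. The terms of the series are nested integrals rather than elementary functions. We have not optimized the exponent $5$ or evaluated the constants, so the accuracy of the first few orders remains to be examined.

## APPENDIX A

Here we prove Eq. (9). Constants may depend on $L$, $t$ and $\phi_{\rm in}$.

For the upper bound take $n\ge2$ and $s=(n-1)/n^2$. For $1\le j\le n$ we have $s\le js\le1-s$, so $\chi(js)\le\chi(s)\le j\chi(s)$. Starting from $\phi_{\rm in}\le(C/s)e^{-sL}$, induction in Eq. (3) gives

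$$
T_j(L,y)\le(C/s)^j\,y^{j-1}\,e^{j\chi(s)y-jsL}.
$$

Since $\chi(s)=n+O(1)$, it follows that $\ln T_n\le tn^2+O(n\ln n)$.

For the lower bound write

$$
\chi(s)=\frac1s+\int_{-\infty}^\infty\frac{e^{-sz}-1}{e^{|z|}-1}\,dz.
$$

This means that $P_y=e^{yI}\Pi_y$. Here $If(L)=\int_L^\infty f$, and $\Pi_y$ is the transition operator of the symmetric Lévy process with jump density $1/(e^{|z|}-1)$. In particular $P_y\ge(y^j/j!)I^j\Pi_y$ on non-negative functions, for each $j\ge0$.

Choose $L_0$ so that $\phi_{\rm in}$ has a positive integral over $L>-L_0$. By symmetry, $\Pi_y\phi_{\rm in}$ keeps at least half of that integral there. Let $E=[-n^2t-1,-n^2t+1]$ and $j=\lceil nt\rceil$. For large $n$, $L'\in E$ and $t-1/n\le y\le t$, Stirling's formula gives

$$
T_1(L',y)\ge c\,\frac{y^j\,(n^2t-L_0-1)^{j-1}}{j!\,(j-1)!}\ge\frac{c'}{n^2}\,e^{2nt}.
$$

For small $\tau$, symmetry gives $\Pi_\tau\mathbf 1_E\ge1/4$ on $E$. Paths with exactly one jump longer than $1$ give $\Pi_\tau\mathbf 1_E(L)\ge c\tau e^{-n^2t}$.

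In Eq. (3) keep only the diagram in which the pomerons join one line, one at a time. Restrict its $n-1$ vertices to $E$ and to rapidities in $[t-1/n,\,t-1/2n]$. All discarded contributions are non-negative, so

$$
T_n\ge\Big(\frac{c'e^{2nt}}{n^2}\Big)^n\,\frac{4^{-n}\,(2n)^{-(n-1)}}{(n-1)!}\,\frac{c\,e^{-n^2t}}{2n}=e^{tn^2-O(n\ln n)}.
$$

This completes the proof of Eq. (9).

## APPENDIX B

Here we prove Eq. (18). For either sign put

$$
R_s=z\pm X_s+b(s),\qquad A_s=e^{-\int_0^sU_*(R_\tau)d\tau},\qquad q(s)=\mathbb EA_s.
$$

We first show that

$$
q(s)\le C\,g(z)\,(1+s)^{-1/2}. \tag{B1}
$$

The argument uses a correlation inequality as in [16]. Since $q$ increases with $z$, it is enough to take $z\ge0$.

One has $0<g'<1$ and $0<g''(z)\le e^{-|z|/3}$. Taylor's formula then gives, for every real $z$,

$$
\int[g(z\pm\zeta)-g(z)\mp\zeta g'(z)]\,\nu(d\zeta)\le U_0e^{-|z|/3}\le U_*(z)g(z).
$$

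The left hand side is the generator of $\pm X$ applied to $g$. Dynkin's formula therefore yields

$$
\mathbb E[A_s\,g(R_s)]\le g(z)+\int_0^sb'(\tau)\,q(\tau)\,d\tau.
$$

Harris's inequality [18] states that increasing functions of independent random variables are positively correlated. Both $A_s$ and $g(R_s)$ increase with the increments of $\pm X$, so it applies after the time integral is approximated by Riemann sums. Also $\mathbb Eg(R_s)\ge1+\mathbb E(\pm X_s)_+\ge c\sqrt{1+s}$, by the central limit theorem. Thus $\hat q(s)=\sqrt{1+s}\,q(s)$ obeys

$$
\hat q(s)\le Cg(z)+C\int_0^s\frac{\hat q(\tau)\,d\tau}{(1+\tau)^{3/2}}.
$$

Gronwall's lemma gives Eq. (B1).

Now divide the interval $[0,s]$ in Eq. (18) into three equal parts, as is usual for such estimates [15]. On the first part,

$$
Z_\tau\le Z_0+X_\tau+b(\tau).
$$

On the last part, read backwards, the condition $Z_s\le j+1$ and the concavity of $b$ give

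$$
Z_{s-\tau}\le j+1-(X_s-X_{s-\tau})+b(\tau).
$$

Since $U_*$ is non-increasing, substituting these upper bounds can only increase the absorption factor. On the middle part we replace that factor by $1$.

Given the increments on the two outer parts, the middle increment must lie in a fixed interval of unit length. Esseen's concentration inequality [18] bounds the probability of any such interval by

$$
C\int_{-1}^1|e^{s\kappa(ip)/3}|\,dp\le C(1+s)^{-1/2}.
$$

Here we used ${\rm Re}\,\kappa(ip)\le-cp^2$ for $|p|\le1$. The two outer factors are independent, and each is bounded by Eq. (B1). The product of the three bounds is Eq. (18).

## APPENDIX C

Here we prove Eq. (25). Let $\xi=L-vy=\eta-b(y)$, $w=e^{\gamma\xi}\phi$ and $S=\phi w$. Eqs. (20) and (21), with $\beta=1/10$, give

$$
w\le C(1+y)^{-3/2}g(\eta),\qquad S\le C(1+y)^{-3/2}e^{-|\eta|/3}. \tag{C1}
$$

For a test function $f$ put $f_s(z)=\mathbb Ef(z-X_s)$. Eqs. (2) and (7) imply, for $T<t$,

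$$
\int f\,w(t)\,d\xi=\int f_{t-T}\,w(T)\,d\xi-\int_T^tdy\int f_{t-y}\,S(y)\,d\xi. \tag{C2}
$$

First take $f=\xi_+$ and let $I_+(y)=\int\xi_+w\,d\xi$. We have $\xi_+\le f_s(\xi)\le\xi_++C\sqrt s$. Applying Eq. (C2) over short intervals gives

$$
\frac{dI_+}{dy}\ge-\int\xi_+S\,d\xi\ge-C\,h(b(y))\,I_+.
$$

The function $h(b(y))$ is integrable. Also $I_+(1)>0$, by Eq. (8) with $U=\phi$, because $X_1$ has full support. Hence $I_+$ stays bounded away from zero. By Eq. (C1), $\int\xi_-w\,d\xi=O(y^{-3/2}\ln^3y)$. We conclude that

$$
\int\xi\,w(\xi,y)\,d\xi\ge c_0>0\qquad\text{for large }y. \tag{C3}
$$

Next let $0\le\zeta\le1$ be smooth, even, supported in $[-1,1]$ and equal to $1$ near zero. For $\ell\ge1$ take the rapidly decreasing function $f(z)=\int dp\,p\,\zeta(\ell p)\sin pz$. Then

$$
f_s(z)=\int dp\,p\,\zeta(\ell p)\,e^{s\,{\rm Re}\,\kappa(ip)}\sin\big(pz+s\,{\rm Im}\,\kappa(ip)\big).
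$$

For $|p|\le1$ one has ${\rm Re}\,\kappa(ip)\le-cp^2$ and $|{\rm Im}\,\kappa(ip)|\le C|p|^3$. Therefore

$$
|f_s(z)|\le\frac{C(1+|z|)}{(\ell^2+s)^{3/2}},\qquad |f_s(z)-\lambda_sz|\le\frac C{s^{3/2}}+\frac{C|z|^3}{s^{5/2}}, \tag{C4}
$$

where $\lambda_s=\int dp\,p^2\zeta(\ell p)e^{s\,{\rm Re}\,\kappa(ip)}\sim c_1s^{-3/2}$. The constants $C$ and $c_1>0$ do not depend on $\ell$.

Use Eq. (C2) with the test function $f(\xi+b(t))$ and $T=\sqrt t$. The first term on the right is at least

$$
\lambda_{t-T}\int\xi\,w(T)\,d\xi+\big[\lambda_{t-T}\,b(t)-Ct^{-3/2}\big]\int w(T)\,d\xi-Ct^{-5/2}\int|\xi+b(t)|^3\,w(T)\,d\xi.
$$

The square bracket is positive for large $t$. The last integral is $O(t^{3/4})$, because $w(T)$ is bounded by the linear evolution of $w(0)$. By Eq. (C3), the whole expression is at least $(c_0c_1-o(1))\,t^{-3/2}$.

By Eqs. (C1) and (C4), the second term in Eq. (C2) is in absolute value at most

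$$
C\int_T^t\frac{[1+b(t)-b(y)]\,dy}{(1+y)^{3/2}(\ell^2+t-y)^{3/2}}\le\frac{C}{t^{3/2}}\Big(\frac{\ln t}{t^{1/4}}+\frac1\ell\Big).
$$

Fix $\ell$ large and multiply by $(1+t)^{3/2}$. For all large $t$ we obtain

$$
\int f(\eta)\,e^{\gamma\eta}\,\phi\,d\eta\ge\frac{c_0c_1}2.
$$

Since $e^{\gamma\eta}\phi\le Cg(\eta)$ and $f$ decreases rapidly, the region $|\eta|>\eta_1$ contributes less than $c_0c_1/4$ once $\eta_1$ is large. Eq. (25) follows.
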